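# Pretorsion theories and factorisation systems beyond the characteristic case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantovani and Messora proved that, in a semi-prenormal category whose trivial objects are reflective, the *characteristic* pretorsion theories correspond to certain factorisation systems. We remove both restrictions. In any semi-prenormal category, their correspondence extends to a bijection between all pretorsion theories and an intrinsically described class of prefactorisation systems. These are factorisation systems whenever normal subobjects are closed under intersections, for instance when the category is complete and well-powered. A second bijection classifies all pretorsion theories by factorisation systems in every prenormal category. Counterexamples mark the limits of these results: the first construction can fail to produce factorisations in a semi-abelian category, and a torsion theory on a semi-prenormal category need not come from any factorisation system.

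## Introduction

A torsion theory on an abelian category ([Dic]) determines a factorisation of every morphism into an epimorphism with torsion kernel followed by a morphism with torsion-free kernel. Everaert and Gran extended this to homological and normal categories ([EG15, Proposition 3.5], [EG13]) for torsion theories satisfying their condition (N): the torsion part of a normal subobject of $X$ is again normal in $X$. The same condition governs the existence of fibrewise localisations ([GS], [MSS]).

For *pretorsion theories*, or *$\mathcal Z$-torsion theories*, the zero object is replaced by a class $\mathcal Z$ of trivial objects ([FFG], [GJ]). Cappelletti and Montoli ([CM1], [CM2]) obtain factorisation systems from them in certain regular protomodular categories, assuming (N) and a further condition. The result closest to ours is due to Mantovani and Messora ([MM, Section 5]), who call a $\mathcal Z$-torsion theory *characteristic* when it satisfies (N). They work in a semi-prenormal category with $\mathcal Z$ reflective. There they prove that characteristic $\mathcal Z$-torsion theories correspond bijectively to the factorisation systems whose left class consists of normal epimorphisms and is stable under pullback along normal monomorphisms.

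Our aim is to decide how far this correspondence extends to *all* $\mathcal Z$-torsion theories, without assuming $\mathcal Z$ reflective. The difficulty is that these constructions divide by the torsion part of a kernel, which without (N) need not be a normal subobject. Nor can one simply use the reflective factorisation systems of [CHK] and [RT], since non-pointed torsion-free reflections need not be semi-left-exact ([MM, Section 7]). (For other factorisation systems attached to radicals in the pointed homological setting, see [Zan].)

We obtain the following answer.

1. In every semi-prenormal category, the correspondence of [MM] extends to a bijection between all $\mathcal Z$-torsion theories and a class of *pre*factorisation systems (Theorem 3.2). We also find the exact condition that can replace reflectivity of $\mathcal Z$ in the original statement (Corollary 3.5). Every prenormal category satisfies it.
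2. If normal subobjects are closed under intersections, all these prefactorisation systems are factorisation systems. The bijection then extends further, to all extension-closed normal-epi-reflective subcategories (Theorem 4.2).
3. In every prenormal category, all $\mathcal Z$-torsion theories correspond bijectively to a second class of factorisation systems (Theorem 4.3). This bijection differs in general from the first. The two give the least and the greatest class of normal epimorphisms inducing a given theory.
4. The unrestricted statements are false. The conclusion of (2) fails in a semi-abelian category (Proposition 5.5), and that of (3) fails in a semi-prenormal category with seven objects (Proposition 5.2).

Sections 1 and 2 set up the framework. Section 3 treats prefactorisation systems and the characteristic case, Section 4 constructs the factorisations, and Section 5 contains the examples.

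## 1. Preliminaries

This section collects the results of [PN] and [MM, Sections 1 and 2] that we use.

### Semi-prenormal categories

Let $\mathcal Z$ be a full replete subcategory of a category $\mathcal C$. Its objects, and the morphisms factoring through them, are called *trivial*. We say that $f$ *kills* $w$ if $fw$ is trivial. A *kernel* $\ker f\colon \operatorname{Ker}f\to X$ of $f\colon X\to Y$ is a universal morphism killed by $f$, and *cokernels* are dual. Kernels and cokernels are called *normal* monomorphisms and epimorphisms. A sequence $K\to X\to Y$ is *exact* if the first map is the kernel of the second and the second is the cokernel of the first. We then write $Y=X/K$.

**Definition 1.1.** The category $\mathcal C$ is *semi-prenormal* if:

- $\mathcal Z$ is coreflective, with monomorphic counit $\varepsilon_X\colon ZX\to X$;
- pullbacks along normal monomorphisms and cokernels of kernels exist;
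- normal epimorphisms are stable under pullback along normal monomorphisms.

It is *prenormal* if moreover it is finitely complete and normal epimorphisms are stable under all pullbacks.

**Throughout Sections 1–4, $\mathcal C$ is semi-prenormal.** We write $\mathsf{NEpi}$ for the class of normal epimorphisms and $\mathsf{TKer}$ for the class of morphisms with trivial kernel. A family of morphisms with common domain *reflects triviality* if every morphism killed by all its members is trivial.

**Proposition 1.2** ([PN], [MM]).

1. The kernel of $f\colon X\to Y$ is the pullback of $\varepsilon_Y=\ker 1_Y$ along $f$, and $\ker(gf)$ is the pullback of $\ker g$ along $f$.
2. A normal monomorphism is the kernel of its cokernel, and dually.
3. A morphism lies in $\mathsf{TKer}$ if and only if it reflects triviality. Normal monomorphisms do so. Dually, if $e\in\mathsf{NEpi}$ and $we$ is trivial, then $w$ is trivial.
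4. $(\mathsf{NEpi},\mathsf{TKer})$ is a factorisation system.
5. The pullback of $f$ along a normal monomorphism has the same kernel as $f$.

For composable $f$ and $g$, the restriction $\operatorname{Ker}(gf)\to\operatorname{Ker}g$ of $f$ is the pullback of $f$ along $\ker g$. Hence in
$$\operatorname{Ker}f\longrightarrow\operatorname{Ker}(gf)\longrightarrow\operatorname{Ker}g \tag{1}$$
the first map is the kernel of the second, and the sequence is exact when $f\in\mathsf{NEpi}$.

### Non-pointed torsion theories

**Definition 1.3.** A *$\mathcal Z$-torsion theory*, or simply a *torsion theory*, is a pair $(\mathcal T,\mathcal F)$ of full replete subcategories with two properties. Every morphism from an object of $\mathcal T$ to an object of $\mathcal F$ is trivial. Every object $X$ fits in an exact sequence $TX\to X\to FX$ with $TX\in\mathcal T$ and $FX\in\mathcal F$.

A full replete subcategory $\mathcal F$ is *normal-epi-reflective* if it is reflective and the units $\varphi_X\colon X\to FX$ are normal epimorphisms. It is *extension-closed* if it contains the middle term of any exact sequence whose end terms it contains.

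In a torsion theory the sequence $TX\to X\to FX$ is unique up to isomorphism. Its second map makes $\mathcal F$ normal-epi-reflective, and $\mathcal F$ is extension-closed. Moreover, $X\in\mathcal F$ if and only if $TX\to X$ is trivial, and $X\in\mathcal T$ if and only if $FX\in\mathcal Z$. In particular, $\mathcal F$ determines $\mathcal T$.

**Lemma 1.4.** *Let $\mathcal F$ be normal-epi-reflective. Then $\mathcal Z\subseteq\mathcal F$. If a family $(u_i\colon X\to A_i)$ with all $A_i\in\mathcal F$ reflects triviality, then $X\in\mathcal F$.*

*Proof.* If $X\in\mathcal Z$, then $\ker\varphi_X$ is trivial. The same holds in the second case, since each $u_i$ factors through $\varphi_X$ and so kills $\ker\varphi_X$. In both cases $\varphi_X\in\mathsf{NEpi}\cap\mathsf{TKer}$ is invertible. ∎

## 2. The context

We now introduce the systems that will classify torsion theories, and the intersection properties needed in Section 4.

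### Normal prefactorisation systems

A *prefactorisation system* is a pair of classes of morphisms with $\mathscr E={}^\perp\mathscr M$ and $\mathscr M=\mathscr E^\perp$, where $\perp$ denotes unique diagonal fill-in. It is a *factorisation system* if every morphism has the form $me$ with $e\in\mathscr E$ and $m\in\mathscr M$. Two orthogonal classes that are closed under composition with isomorphisms and provide such factorisations always form a factorisation system.

For a normal epimorphism $e\colon A\to B$ and any $f\colon X\to Y$, Proposition 1.2(2) gives
$$e\perp f\iff\text{every }u\colon A\to X\text{ such that }fu\text{ kills }\ker e\text{ itself kills }\ker e. \tag{2}$$

**Definition 2.1.** A prefactorisation system $(\mathscr E,\mathscr M)$ is *normal* if $\mathscr E\subseteq\mathsf{NEpi}$. For such a system we use the following terms.

- An object $X$ is *local* if, for each $e\colon A\to B$ in $\mathscr E$, every morphism $A\to X$ factors through $e$.
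- The system has *enough local objects* if every object admits a morphism to a local one.
- It *induces* $\mathcal F$ if $\mathcal F$ is the subcategory of local objects and every object admits a morphism in $\mathscr E$ to a local one.
- It is *semi-stable* if $\mathscr E$ is stable under pullback along normal monomorphisms.

A morphism in $\mathscr E$ with local codomain is a reflection into the local objects. An induced subcategory is therefore normal-epi-reflective.

**Lemma 2.2.** *Let $(\mathscr E,\mathscr M)$ be a normal prefactorisation system and let $m\colon X\to Y$ lie in $\mathscr M$.*

1. *Trivial objects are local.*
2. *If $Y$ is local, so is $X$.*
3. *The object $\operatorname{Ker}m$ is local.*
4. *A normal factorisation system with enough local objects induces its subcategory of local objects.*

*Proof.* (1) A morphism into a trivial object kills everything, so it factors through every normal epimorphism with the same domain.

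(2) Given $e\colon A\to B$ in $\mathscr E$ and $u\colon A\to X$, factor $mu$ through $e$ and use $e\perp m$.

(3) The map $\operatorname{Ker}m\to ZY$ is a pullback of $m$, so it lies in $\mathscr M$. Apply (1) and (2).

(4) Factorise a morphism into a local object and apply (2). ∎

We shall consider three conditions on a normal prefactorisation system, concerning units, kernels and cancellation.

> **(U)** Every object admits a morphism in $\mathscr E$ with local codomain whose pullbacks along normal monomorphisms all lie in $\mathscr E$.
>
> **(K)** Every morphism with local kernel lies in $\mathscr M$.
>
> **(C)** If $e'e\in\mathscr E$ and $e\in\mathsf{NEpi}$, then $e\in\mathscr E$.

To a normal-epi-reflective subcategory $\mathcal F$ we attach the classes
$$\mathscr M_{\mathcal F}=\{f\mid \operatorname{Ker}f\in\mathcal F\},\qquad \mathscr E_{\mathcal F}={}^\perp\mathscr M_{\mathcal F},$$
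$$\mathscr E^{\mathcal F}=\{e\colon X\to Y\mid e\in\mathsf{NEpi}\text{ and }\varphi_X\text{ kills }\ker e\},$$
$$\mathscr M^{\mathcal F}=\{f\colon X\to Y\mid \text{the pair }(f,\varphi_X)\text{ reflects triviality}\}.$$

**Lemma 2.3.** *Let $\mathcal F$ be normal-epi-reflective.*

1. *We have $\mathscr E_{\mathcal F}\subseteq\mathscr E^{\mathcal F}$.*
2. *A normal prefactorisation system $(\mathscr E,\mathscr M)$ induces $\mathcal F$ if and only if $\mathscr E$ contains every $\varphi_X$ and $\mathscr E\subseteq\mathscr E^{\mathcal F}$.*

*Proof.* (1) Lemma 1.4 gives $\mathsf{TKer}\subseteq\mathscr M_{\mathcal F}$, so $\mathscr E_{\mathcal F}\subseteq\mathsf{NEpi}$. Let $e\colon A\to B$ lie in $\mathscr E_{\mathcal F}$. The kernel of $Fe$ is a normal subobject of $FA$, so $Fe\in\mathscr M_{\mathcal F}$ by Lemma 1.4. The diagonal of the square $Fe\circ\varphi_A=\varphi_B\circ e$ shows that $\varphi_A$ factors through $e$.

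(2) If the system induces $\mathcal F$, the units lie in $\mathscr E$. Also $\mathscr E\subseteq\mathscr E^{\mathcal F}$, because each $FA$ is local. Conversely, $\mathscr E\subseteq\mathscr E^{\mathcal F}$ makes the objects of $\mathcal F$ local. If $X$ is local and $\varphi_X\in\mathscr E$, then $1_X$ factors through the epimorphism $\varphi_X$, so $X\in\mathcal F$. ∎

### Intersections of normal subobjects

**Definition 2.4.** The category $\mathcal C$ has *normal intersections* if every non-empty, possibly large, family of normal subobjects of an object has an intersection (a wide pullback) which is again normal. It has *binary normal intersections* if this holds for pairs.

**Proposition 2.5.** *If $\mathcal C$ has binary products, in particular if it is prenormal, then it has binary normal intersections. If it has small products and is well-powered, then it has normal intersections.*

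*Proof.* Let $(u_i\colon X\to A_i)$ be a non-empty family and $u\colon X\to\prod_iA_i$ the induced map. It suffices to prove $\operatorname{Ker}u=\bigcap_i\operatorname{Ker}u_i$, that is, that $u$ kills $w\colon W\to X$ if and only if every $u_i$ does.

One implication is clear. Suppose that every $u_iw$ is trivial. Then $1_W$ is the kernel of any one of these maps, so it has a cokernel $\eta$, which is a trivial morphism. Every $u_iw$ factors through $\eta$, hence so does $uw$. ∎

**Lemma 2.6.** *Let $(u_i\colon X\to A_i)$ be a non-empty family. Assume that $\mathcal C$ has normal intersections, or that the family is a pair and $\mathcal C$ has binary normal intersections. Put $N=\bigcap_i\operatorname{Ker}u_i$. Then the induced family $(\bar u_i\colon X/N\to A_i)$ reflects triviality.*

*Proof.* Let $j\colon J\to X/N$ be the intersection of the kernels of the $\bar u_i$. It is normal, so pulling back $e\colon X\to X/N$ along $j$ gives a normal epimorphism $p\colon P\to J$ and a map $w\colon P\to X$ with $ew=jp$.

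Each $u_iw=\bar u_ijp$ is trivial, so $w$ factors through $N$. Thus $jp=ew$ is trivial, and $j$ is trivial by Proposition 1.2(3). Any morphism killed by all the $\bar u_i$ factors through $j$. ∎

## 3. Torsion theories and prefactorisation systems

In this section we classify all torsion theories on $\mathcal C$, and then locate the characteristic ones within the classification.

For a torsion theory $(\mathcal T,\mathcal F)$, let $\mathscr S$ be the class of normal epimorphisms with kernel in $\mathcal T$. This is the left class used in [EG15] and [MM]. It contains the units $\varphi_X$. It is stable under pullback along normal monomorphisms, by Definition 1.1 and Proposition 1.2(5).

**Proposition 3.1.** *Let $(\mathcal T,\mathcal F)$ be a torsion theory.*

1. *We have $\mathscr M_{\mathcal F}=\mathscr S^\perp=\{\varphi_A\mid A\in\mathcal T\}^\perp$. Hence $(\mathscr E_{\mathcal F},\mathscr M_{\mathcal F})$ is a normal prefactorisation system and $\mathscr S\subseteq\mathscr E_{\mathcal F}$.*
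2. *A normal prefactorisation system $(\mathscr E,\mathscr M)$ induces $\mathcal F$ if and only if $\mathscr E_{\mathcal F}\subseteq\mathscr E\subseteq\mathscr E^{\mathcal F}$.*

*Proof.* (1) Let $e\in\mathscr S$ and $f\in\mathscr M_{\mathcal F}$. If $fu$ kills $\ker e$, then $u\circ\ker e$ factors through a morphism $\operatorname{Ker}e\to\operatorname{Ker}f$, which is trivial. So $e\perp f$ by formula (2).

Conversely, let $f\colon X\to Y$ be right orthogonal to every $\varphi_A$ with $A\in\mathcal T$. Put $K=\operatorname{Ker}f$. The kernel of $\varphi_{TK}$ is $1_{TK}$, and $f$ kills $TK\to K\to X$. By formula (2), this composite is trivial. Hence $TK\to K$ is trivial and $K\in\mathcal F$.

This proves the two equalities. Normality follows from Lemma 2.3(1).

(2) If $\mathscr E$ contains all units, then $\mathscr M\subseteq\mathscr M_{\mathcal F}$ by part (1), so $\mathscr E_{\mathcal F}\subseteq\mathscr E$. Conversely, $\mathscr E_{\mathcal F}$ contains all units. Now apply Lemma 2.3(2). ∎

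We can now prove the main result of this section.

**Theorem 3.2.** *In any semi-prenormal category, $(\mathcal T,\mathcal F)\mapsto(\mathscr E_{\mathcal F},\mathscr M_{\mathcal F})$ is a bijection between all torsion theories and the normal prefactorisation systems satisfying* (U) *and* (K).

*Moreover, a normal prefactorisation system satisfies* (U) *if and only if it induces the torsion-free part of a torsion theory.*

*Proof.* We begin with the last assertion. If $(\mathscr E,\mathscr M)$ induces a torsion-free $\mathcal F$, then the units and their pullbacks along normal monomorphisms lie in $\mathscr S\subseteq\mathscr E_{\mathcal F}\subseteq\mathscr E$. So (U) holds.

Conversely, assume (U). Let $\mathcal F$ consist of the local objects. As in [CM1], let $\mathcal T$ consist of the objects admitting a morphism in $\mathscr E$ to a trivial object. A morphism from such an object to a local one factors through that trivial object.

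Given $X$, take $\lambda\colon X\to L$ as in (U). Then $\operatorname{Ker}\lambda\to X\to L$ is exact. The pullback $\operatorname{Ker}\lambda\to ZL$ of $\lambda$ along $\varepsilon_L$ lies in $\mathscr E$, so $\operatorname{Ker}\lambda\in\mathcal T$. Thus $(\mathcal T,\mathcal F)$ is a torsion theory, and the system induces $\mathcal F$.

For any torsion theory, $(\mathscr E_{\mathcal F},\mathscr M_{\mathcal F})$ induces $\mathcal F$ by Proposition 3.1 and Lemma 2.3(1). It therefore determines the theory and satisfies (U) and (K).

Finally, let $(\mathscr E,\mathscr M)$ satisfy (U) and (K), and let $\mathcal F$ be the torsion-free subcategory it induces. Lemma 2.2(3) gives $\mathscr M\subseteq\mathscr M_{\mathcal F}$, and (K) gives the reverse inclusion. ∎

**Definition 3.3.** A torsion theory is *characteristic* if, for every normal monomorphism $K\to X$, the composite $TK\to K\to X$ is a normal monomorphism.

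This is condition (N), and it is the property verified in the proof in [MM, Section 5]. The definition displayed in the arXiv version of that paper has the two monomorphisms in the opposite order.

**Proposition 3.4.** *For a torsion theory $(\mathcal T,\mathcal F)$, the following are equivalent.*

- (i) *It is characteristic.*
- (ii) *$(\mathscr E_{\mathcal F},\mathscr M_{\mathcal F})$ is a semi-stable factorisation system.*
- (iii) *Some semi-stable normal factorisation system $(\mathscr E,\mathscr M)$ induces $\mathcal F$.*

*In this case $\mathscr E=\mathscr E_{\mathcal F}=\mathscr S$.*

*Proof.* (i)⇒(ii). We use the construction of [EG15] and [MM]. Let $f\colon X\to Y$ have kernel $K$, and write $f=me$ with $e\colon X\to X/TK$. By the exact sequence (1), $\operatorname{Ker}m\cong FK$. Thus $e\in\mathscr S$ and $m\in\mathscr M_{\mathcal F}$. If $f\in\mathscr E_{\mathcal F}$, uniqueness of factorisations makes $m$ invertible. Hence $\mathscr E_{\mathcal F}=\mathscr S$, and the system is semi-stable.

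(ii)⇒(iii) follows from Proposition 3.1.

(iii)⇒(i). For $e\colon A\to B$ in $\mathscr E$, the pullback $\operatorname{Ker}e\to ZB$ lies in $\mathscr E$ and has local codomain. It is therefore the reflection of $\operatorname{Ker}e$, whence $\operatorname{Ker}e\in\mathcal T$. So $\mathscr E\subseteq\mathscr S\subseteq\mathscr E_{\mathcal F}\subseteq\mathscr E$.

Now let $K$ be normal in $X$, and let $me$ be the $(\mathscr E,\mathscr M)$-factorisation of $X\to X/K$. The sequence $\operatorname{Ker}e\to K\to\operatorname{Ker}m$ is exact, with end terms in $\mathcal T$ and $\mathcal F$. Hence $TK=\operatorname{Ker}e$ is normal in $X$. ∎

This yields the theorem of [MM] under a necessary and sufficient hypothesis.

**Corollary 3.5.** *Theorem 3.2 restricts to a bijection between characteristic torsion theories and semi-stable normal factorisation systems with enough local objects.*

*The words "with enough local objects" can be omitted if and only if $(\mathsf{NEpi},\mathsf{TKer})$ has enough local objects. This holds if $\mathcal Z$ is reflective, and also if $\mathcal C$ has a terminal object.*

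*Proof.* A semi-stable normal factorisation system with enough local objects satisfies (U), by Lemma 2.2(4). The bijection thus follows from Theorem 3.2 and Proposition 3.4.

The system $(\mathsf{NEpi},\mathsf{TKer})$ is itself normal and semi-stable, and its local objects are local for every normal system. This proves the equivalence. Finally, trivial objects and terminal objects are local. ∎

The pointed theorem of [EG15] concerns stability under *all* pullbacks, and we can give its counterpart as well. Recall that $\mathcal F$ is *semi-left-exact* if the pullback of a unit along any morphism of $\mathcal F$ is again a reflection. Compare condition (S) of [CM1].

**Corollary 3.6.** *In a prenormal category, stable normal factorisation systems correspond bijectively to characteristic torsion theories with semi-left-exact torsion-free part.*

*Proof.* By Corollary 3.5, a stable normal factorisation system comes from a characteristic torsion theory. The pullback of a unit along a morphism of $\mathcal F$ lies in $\mathscr E$ and has local codomain, so it is a reflection.

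Conversely, let $\mathcal F$ be semi-left-exact. We show that $\mathscr S$ is stable. Let $e\colon X\to Y$ in $\mathscr S$ have kernel $K$. The map $K\to ZY$ lies in $\mathscr S$, so it is the reflection of $K$. The pullback of $e$ along $g\colon Y'\to Y$ is a normal epimorphism. Since $g\varepsilon_{Y'}=\varepsilon_Y\circ Zg$, its kernel is $K\times_{ZY}ZY'$. By semi-left-exactness this object has reflection $ZY'$, so it lies in $\mathcal T$. ∎

## 4. Torsion theories and factorisation systems

By Proposition 3.1, the normal prefactorisation systems inducing a torsion-free subcategory form an interval. We now construct factorisations for its two endpoints, without the characteristic condition.

### The least system

Instead of dividing by the torsion part of the kernel, we divide by the least normal subobject that makes the kernel torsion-free. The use of intersections to build factorisations goes back at least to [CHK]. Our argument needs only that $\mathcal F$ be normal-epi-reflective and extension-closed.

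For $f\colon X\to Y$, let $\mathcal N(f)$ be the class of normal subobjects $N$ of $X$ such that $N\le\operatorname{Ker}f$ and the induced map $f_N\colon X/N\to Y$ lies in $\mathscr M_{\mathcal F}$. It contains $\operatorname{Ker}f$, by Proposition 1.2(4).

**Proposition 4.1.** *Suppose that $\mathcal C$ has binary normal intersections, and let $\mathcal F$ be normal-epi-reflective and extension-closed.*

1. *A morphism $f$ has an $(\mathscr E_{\mathcal F},\mathscr M_{\mathcal F})$-factorisation if and only if $\mathcal N(f)$ has a least element $N$. The factorisation is then $X\to X/N\to Y$.*
2. *If $\mathcal C$ has normal intersections, this least element always exists.*

*Proof.* We first check that $\mathscr M_{\mathcal F}$ is closed under composition. Let $f,g\in\mathscr M_{\mathcal F}$ be composable. Factor $\operatorname{Ker}(gf)\to\operatorname{Ker}g$ as a normal epimorphism $p\colon\operatorname{Ker}(gf)\to I$ followed by a map with trivial kernel. Then $I\in\mathcal F$ by Lemma 1.4, and $\operatorname{Ker}p=\operatorname{Ker}f\in\mathcal F$ by the sequence (1). So $\operatorname{Ker}(gf)\in\mathcal F$.

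(1) Suppose $f=me$ with $e\in\mathscr E_{\mathcal F}$ and $m\in\mathscr M_{\mathcal F}$. Then $e$ is a normal epimorphism, so $\operatorname{Ker}e\in\mathcal N(f)$. For $N'\in\mathcal N(f)$, the relation $e\perp f_{N'}$ shows that $X\to X/N'$ factors through $e$. Hence $\operatorname{Ker}e\le N'$.

Conversely, let $N$ be least, and let $e\colon X\to X/N$ be its cokernel. Consider a square $mu=ve$ with $m\colon A\to B$ in $\mathscr M_{\mathcal F}$. We must show $N\le\operatorname{Ker}u$.

Put $N'=N\cap\operatorname{Ker}u$. By Lemma 2.6, the pair of induced maps
$$q\colon X/N'\to X/N,\qquad u'\colon X/N'\to A$$
reflects triviality. Since $mu'=vq$, the map $u'$ restricts to $\operatorname{Ker}q\to\operatorname{Ker}m$. If this restriction kills $w$, then both $q$ and $u'$ kill $\ker q\circ w$, so $w$ is trivial. Lemma 1.4 now gives $\operatorname{Ker}q\in\mathcal F$.

Therefore $f_{N'}=f_Nq\in\mathscr M_{\mathcal F}$, that is, $N'\in\mathcal N(f)$. Minimality gives $N'=N$, as required.

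(2) Let $N$ be the intersection of $\mathcal N(f)$. By Lemma 2.6, the family of maps $X/N\to X/N'$ with $N'\in\mathcal N(f)$ reflects triviality. So does the family of their restrictions $\operatorname{Ker}f_N\to\operatorname{Ker}f_{N'}$. Lemma 1.4 gives $\operatorname{Ker}f_N\in\mathcal F$, so $N\in\mathcal N(f)$. ∎

**Theorem 4.2.** *Let $\mathcal C$ be semi-prenormal with normal intersections. Then $\mathcal F\mapsto(\mathscr E_{\mathcal F},\mathscr M_{\mathcal F})$ is a bijection between*

- *extension-closed normal-epi-reflective subcategories, and*
- *normal factorisation systems with enough local objects that satisfy* (K).

*It restricts to a bijection between all torsion theories and the normal factorisation systems satisfying* (U) *and* (K). *Among these, the semi-stable systems correspond to the characteristic theories.*

*Proof.* By Proposition 4.1 and Lemma 2.3(1), $(\mathscr E_{\mathcal F},\mathscr M_{\mathcal F})$ is a normal factorisation system.

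Let $\varphi_X=me$ be the factorisation of a unit. Since $\varphi_X$ and $e$ are normal epimorphisms, so is $m$. Its kernel and codomain lie in $\mathcal F$, hence so does its domain. Thus $e=g\varphi_X=gme$ for some $g$. It follows that $gm=1$, so the epimorphism $m$ is invertible and $\varphi_X\in\mathscr E_{\mathcal F}$. By Lemma 2.3 the system induces $\mathcal F$. In particular it determines $\mathcal F$, has enough local objects and satisfies (K).

Conversely, let $(\mathscr E,\mathscr M)$ be a normal factorisation system with enough local objects that satisfies (K). By Lemma 2.2 it induces a normal-epi-reflective $\mathcal F$, and $\mathscr M=\mathscr M_{\mathcal F}$. If $K\to X\to Y$ is exact with $K,Y\in\mathcal F$, then $X\to Y$ lies in $\mathscr M$. So $X\in\mathcal F$ by Lemma 2.2(2).

The remaining assertions follow from Theorem 3.2 and Proposition 3.4. ∎

By Proposition 2.5, this applies to every complete well-powered semi-prenormal category. Examples include all semi-abelian varieties and the categories of commutative $\Omega$-monoids, groupoids and preordered commutative monoids considered in [MM, Section 7].

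### The greatest system

At the other end of the interval, binary intersections suffice. The construction is a relative form of the concordant–dissonant factorisation associated with a reflection (see [JT]). What it requires here is supplied by Proposition 2.5 and Lemma 2.6.

**Theorem 4.3.** *Let $\mathcal C$ be prenormal or, more generally, semi-prenormal with binary normal intersections. Then $\mathcal F\mapsto(\mathscr E^{\mathcal F},\mathscr M^{\mathcal F})$ is a bijection between*

- *normal-epi-reflective subcategories, and*
- *normal factorisation systems with enough local objects that satisfy* (C).

*It restricts to a bijection between all torsion theories and the normal factorisation systems satisfying* (U) *and* (C).

*Proof.* Let $e\colon A\to B$ lie in $\mathscr E^{\mathcal F}$ and $m\colon X\to Y$ in $\mathscr M^{\mathcal F}$. Suppose that $mu$ kills $\ker e$. So does $\varphi_Xu=Fu\circ\varphi_A$, and hence so does $u$. Thus $e\perp m$ by formula (2).

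Given $f\colon X\to Y$, put $N=\operatorname{Ker}f\cap\operatorname{Ker}\varphi_X$. Its cokernel $e\colon X\to X/N$ lies in $\mathscr E^{\mathcal F}$. Write $f=me$ and $\varphi_X=\varphi'e$. As $e$ is an epimorphism, $\varphi'$ is a reflection of $X/N$. By Lemma 2.6 the pair $(m,\varphi')$ reflects triviality, so $m\in\mathscr M^{\mathcal F}$.

We thus have a normal factorisation system, and it induces $\mathcal F$ by Lemma 2.3(2). It satisfies (C) because $\operatorname{Ker}e\le\operatorname{Ker}(e'e)$.

Conversely, let $(\mathscr E,\mathscr M)$ be a normal factorisation system with enough local objects that satisfies (C). It induces some $\mathcal F$, and $\mathscr E\subseteq\mathscr E^{\mathcal F}$. If $e\colon X\to Y$ lies in $\mathscr E^{\mathcal F}$, then $\varphi_X\in\mathscr E$ factors through $e$. So $e\in\mathscr E$ by (C).

The last assertion follows from Theorem 3.2. ∎

When $\mathcal Z$ is reflective, [MM, Section 4] identifies normal-epi-reflective subcategories with a class of closure operators. Under its hypothesis, Theorem 4.3 therefore describes all these operators by factorisation systems, with weak heredity corresponding to (U).

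### Hereditary torsion theories

We finally determine when the second bijection agrees with that of [MM]. In the pointed case, the fact that heredity implies (N) is noted in [EG13].

**Corollary 4.4.** *Suppose that $\mathcal C$ has binary normal intersections, and let $(\mathcal T,\mathcal F)$ be a torsion theory. The following are equivalent.*

- (i) *$\mathcal T$ is closed under normal subobjects.*
- (ii) *$\mathscr E^{\mathcal F}=\mathscr S$.*
- (iii) *The theory is characteristic, and exactly one normal factorisation system induces $\mathcal F$.*

*Proof.* Assume (i), and let $e\colon X\to Y$ lie in $\mathscr E^{\mathcal F}$. Then $\operatorname{Ker}e$ is a normal subobject of $TX$, so $e\in\mathscr S$. This proves (ii). Conversely, if $N$ is normal in $A\in\mathcal T$, then $A\to A/N$ lies in $\mathscr E^{\mathcal F}$. So (ii) gives $N\in\mathcal T$.

If (ii) holds, then $\mathscr S=\mathscr E_{\mathcal F}=\mathscr E^{\mathcal F}$ is the left class of a semi-stable factorisation system, by Theorem 4.3. Propositions 3.1 and 3.4 give (iii). If (iii) holds, then $\mathscr S$ and $\mathscr E^{\mathcal F}$ are both left classes of normal factorisation systems inducing $\mathcal F$, so they coincide. ∎

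Normal monomorphisms have trivial kernel, so (i) holds for every $\mathcal Z$-hereditary torsion theory in the sense of [MM, Section 6].

## 5. Examples

This section shows that the hypotheses remaining in Corollary 3.5 and Theorems 4.2 and 4.3 cannot be deleted. It also gives a non-characteristic torsion theory to which Theorem 4.2 applies.

### A category without enough local objects

**Example 5.1.** Let $\mathcal C$ be the poset $\{0,a,b,z\}$ with $0<a<b$ and $a<z$, where $b$ and $z$ are incomparable. Let $\mathcal Z=\{0,z\}$. This subcategory is coreflective, and a morphism is trivial exactly when its domain is $0$ or its codomain is $z$.

The normal monomorphisms are $1_0$, $1_a$, $1_z$, $0\to a$ and $0\to b$. Their respective cokernels are $1_0$, $a\to z$, $1_z$, $1_a$ and $1_b$. Pullbacks along normal monomorphisms exist, and the only normal monomorphism into $z$ is the identity. So $\mathcal C$ is semi-prenormal.

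There are two semi-stable normal factorisation systems, whose left classes are the identities and $\mathsf{NEpi}$. There is only one torsion theory, namely $(\mathcal Z,\mathcal C)$. Indeed, the unit of $b$ must be $1_b$, and $a\to b$ has trivial kernel, so $\mathcal F=\mathcal C$ by Lemma 1.4. Thus the statement of [MM] becomes false if reflectivity is dropped and nothing replaces it.

### A torsion theory induced by no factorisation system

Let $k$ be a field, and let $R$ be the product of the ring of upper triangular $2\times2$ matrices over $k$ with $k$. Let $P$ be the indecomposable two-dimensional module over the first factor. Its socle $S$ and its top $I=P/S$ are non-isomorphic simple modules. Let $W$ be the simple module over the second factor.

Let $\mathcal C$ be the full subcategory of $R$-modules on
$$0,\quad S,\quad P,\quad I,\quad W,\quad S\oplus W,\quad P\oplus W,$$
with $\mathcal Z=\{0\}$.

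**Proposition 5.2.** *The category $\mathcal C$ is semi-prenormal, and $\mathcal T=\{0,S,P,I\}$, $\mathcal F=\{0,W\}$ is a torsion theory. No factorisation system $(\mathscr E,\mathscr M)$ on $\mathcal C$, normal or not, satisfies $\mathcal F=\{X\mid (X\to0)\in\mathscr M\}$.*

*Proof.* Up to isomorphism, $\mathcal C$ is closed under submodules. It therefore contains kernels, images and pullbacks along injections, and its normal epimorphisms are the surjections. So it is semi-prenormal. The decomposition of modules along the two factors of $R$ gives the torsion theory.

Suppose that such a system exists. Factor a surjection $P\oplus W\to I$ as
$$P\oplus W\xrightarrow{\,e\,}Q\xrightarrow{\,m\,}I.$$
Since $W\to0$ lies in $\mathscr M$, the projection onto $W$ factors through $e$. Thus $Q$ has non-zero maps to both $W$ and $I$, which forces $Q=P\oplus W$. As $m\neq0$, its kernel is $S\oplus W$. Pullback stability of $\mathscr M$ now gives $S\oplus W\in\mathcal F$, a contradiction. ∎

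### Two semi-abelian examples

To our recollection, the idea of using Boolean rings to violate (N) is due to G. Janelidze (cf. [EG15]). We combine it with a finiteness restriction on modules.

Let $D=\mathbb F_2[x]$, let $L=\mathbb F_2(x)$, and put
$$\Lambda=D+yL[y]\subseteq L[y].$$
This is a classical example of a Bézout domain, and we recall why. Write two non-zero elements as $hp$ and $hq$, with $p,q$ coprime in $L[y]$. Rescale $h$ by an element of $L$ so that $p(0)D+q(0)D=D$. Then $p,q\in\Lambda$. The ideal $p\Lambda+q\Lambda$ contains $yL[y]$, hence $p(0)$ and $q(0)$, hence $1$. So the two elements generate $h\Lambda$.

In particular, $\Lambda$ is coherent. Let $\mathcal P$ be either the category of finite $\Lambda$-modules or that of finitely presented $\Lambda$-modules. In both cases $\mathcal P$ is closed under kernels, cokernels and finite sums.

Let $\mathcal A$ be the abelian category of diagrams
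$$M=\bigl(M_0\xrightarrow{\ \alpha\ }M_1\xrightarrow{\ \beta\ }M_0\bigr),\qquad\beta\alpha=x,$$
in $\mathcal P$. Let $\mathcal A_1$ be the full subcategory on which $\beta$ is invertible. It too is closed under kernels, cokernels and finite sums. For $P\in\mathcal P$, put $\Delta P=(P\xrightarrow{x}P\xrightarrow{1}P)$. The map $(1,\beta)\colon M\to\Delta M_0$ is a reflection of $M$ into $\mathcal A_1$.

The classes
$$\mathcal T_0=\{M\mid M_1=0\},\qquad\mathcal F_0=\{M\mid\alpha\text{ is injective}\}$$
form a torsion theory on $\mathcal A$. The torsion part $tM$ has components $\operatorname{Ker}\alpha$ and $0$.

Let $\mathcal V$ be the category of pairs $(B,M)$, where $B$ is a not necessarily unital Boolean ring, $M$ is a diagram as above of arbitrary $\Lambda$-modules, and $B$ acts through a homomorphism of non-unital rings $B\to\operatorname{End}(M)$. Morphisms are pairs $(h,g)$ with $g(bm)=h(b)g(m)$. This is a pointed three-sorted variety with a group structure on each sort, so it is Barr-exact and protomodular.

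Finally, let $\mathcal C\subseteq\mathcal V$ be the full subcategory of pairs such that
$$B\text{ is finite},\qquad M\in\mathcal A,\qquad bM\in\mathcal A_1\text{ for all }b\in B.$$
A finite Boolean ring has a unit $1_B$, which need not act as the identity. We have $M=1_BM\oplus M^*$, where $B$ acts by zero on $M^*$. Since each $bM$ is a summand of $1_BM$, the last condition amounts to $1_BM\in\mathcal A_1$.

**Lemma 5.3.** *The category $\mathcal C$ is semi-abelian, hence prenormal for $\mathcal Z=\{0\}$. The classes*
$$\mathcal T=\{(B,M)\mid M^*\in\mathcal T_0\},\qquad\mathcal F=\{(0,M)\mid M\in\mathcal F_0\}$$
*form a torsion theory on it.*

*Proof.* Clearly $\mathcal C$ is closed under finite products in $\mathcal V$. Let $(B_0,N)$ be the equaliser of two morphisms $(h,g),(h',g')\colon(B,M)\to(B',M')$ of $\mathcal C$. For $b\in B_0$, the object $bN$ is the kernel of $g-g'\colon bM\to h(b)M'$, so it lies in $\mathcal A_1$.

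Next, let $(B_1,E)\rightrightarrows(B,M)$ be an equivalence relation in $\mathcal C$, with module components $g_1,g_2$. Its quotient in $\mathcal V$ has module part $Q=\operatorname{Coker}(g_1-g_2)$. For $b\in B$, the object $bQ$ is the cokernel of $g_1-g_2\colon(b,b)E\to bM$, so it lies in $\mathcal A_1$.

Thus $\mathcal C$ is closed in $\mathcal V$ under finite limits and quotients of equivalence relations. It is therefore pointed, Barr-exact and protomodular, and its normal epimorphisms are the surjections.

The coproduct in $\mathcal V$ of two objects $(B,M)$ and $(B',M')$ of $\mathcal C$ is
$$\bigl(G,\ (G^+\otimes_{B^+}M)\oplus(G^+\otimes_{B'^+}M')\bigr).$$
Here $G$ is the coproduct of the Boolean rings, which is finite, and ${}^+$ denotes unitalisation over $\mathbb F_2$. Each tensor product is the cokernel of a map between finite powers of $M$ or $M'$, so it lies in $\mathcal A$.

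To obtain coproducts in $\mathcal C$, it remains to reflect into $\mathcal C$ a pair $(G,H)$ with $G$ finite and $H\in\mathcal A$. Replace the summand $1_GH$ by its reflection in $\mathcal A_1$, on which $G$ acts by functoriality. A morphism $(h,g)\colon(G,H)\to(B,M)$ with codomain in $\mathcal C$ sends $1_GH$ into $h(1_G)M\in\mathcal A_1$. So it factors uniquely through the modified pair, and the factorisation respects the actions by uniqueness. Hence $\mathcal C$ is semi-abelian.

Any morphism $(B,M)\to(0,M')$ vanishes on $1_BM$. It is therefore zero if $M^*\in\mathcal T_0$ and $M'\in\mathcal F_0$. The exact sequence
$$(B,\,1_BM\oplus tM^*)\longrightarrow(B,M)\longrightarrow(0,\,M^*/tM^*)$$
lies in $\mathcal C$ and has end terms in $\mathcal T$ and $\mathcal F$. ∎

For $P\in\mathcal P$, let $X_P=(\mathbb F_2,\Delta P)$, with $1$ acting as the identity. Consider
$$f_P=(1,0)\colon X_P\longrightarrow(\mathbb F_2,0),\qquad\operatorname{Ker}f_P=(0,\Delta P).$$
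For any morphism $(h,g)\colon X_P\to(B,M)$ in $\mathcal C$, the map $g$ lands in $h(1)M\in\mathcal A_1$, so $\operatorname{Ker}g\in\mathcal A_1$. The normal subobjects of $X_P$ contained in $\operatorname{Ker}f_P$ are therefore exactly the $(0,\Delta N)$ with $N\le P$ and $N\in\mathcal P$. The corresponding quotient is $X_{P/N}$. Consequently,
$$(0,\Delta N)\in\mathcal N(f_P)\iff x\text{ acts injectively on }P/N. \tag{3}$$

**Example 5.4.** Let $\mathcal P$ consist of the finite modules. Each object of $\mathcal C$ has finitely many subobjects, so $\mathcal C$ has normal intersections and Theorem 4.2 applies.

Take $P=\Lambda/x\Lambda\cong\mathbb F_2$. The torsion part of $\operatorname{Ker}f_P$ has module components $P$ and $0$, so it is not normal in $X_P$. The torsion theory is thus not characteristic. By formula (3) and Proposition 4.1, $f_P$ lies in $\mathscr E_{\mathcal F}$, although its kernel is not torsion.

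**Proposition 5.5.** *Let $\mathcal P$ consist of the finitely presented modules. Then, in the semi-abelian category $\mathcal C$, the morphisms with torsion-free kernel do not form the right class of a factorisation system.*

*Proof.* The left class would have to be $\mathscr E_{\mathcal F}$. By Proposition 4.1, it suffices to show that $\mathcal N(f_P)$ has no least element for $P=\Lambda/y\Lambda$.

Since $\Lambda$ is Bézout, formula (3) identifies $\mathcal N(f_P)$ with the poset of principal ideals $d\Lambda$ containing $y$ such that $x$ acts injectively on $\Lambda/d\Lambda$. For every $n\ge1$, this poset contains
$$(1+x)^n\Lambda=(1+x)^nD+yL[y],$$
because $x$ is invertible in $D/(1+x)^nD$.

A least element $d\Lambda$ would therefore satisfy
$$0\ne d\in\bigcap_{n\ge1}(1+x)^n\Lambda=yL[y].$$
Then $d/x\in\Lambda$, and $d/x\notin d\Lambda$ since $1/x\notin\Lambda$. The class of $d/x$ is a non-zero element of $\Lambda/d\Lambda$ annihilated by $x$, a contradiction. ∎

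Theorem 4.3 still applies to this torsion theory, so it is induced by the factorisation system $(\mathscr E^{\mathcal F},\mathscr M^{\mathcal F})$.
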